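\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sorting among Many Institutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
People with \(d\)-dimensional types choose among \(n\) institutions, whose policies depend on who joins them. I ask when there is an equilibrium in which every institution has members and no two are alike. General answers have been available for \(n=2\) and for \(d=1\). I give one for all \(n\) and \(d\): under a weak responsiveness condition and a condition on nearly empty institutions, existence is guaranteed exactly when \(d\) is odd. In the spatial model of parties, confining two parties to disjoint regions restores existence in every dimension, however many other parties there are. Confining one does not.
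\end{abstract}

A town's residents determine its schools, parks, and zoning, and its schools, parks, and zoning determine its residents. The same circularity governs parties, clubs, and congregations. One way of closing the circle is uninteresting: every institution draws a representative sample of the population, all adopt the same policy, and nobody has a reason to move. The outcome that \citet{tiebout1956} had in mind is different. Institutions offer distinct policies, and people sort among them. \textbf{When does such a sorting equilibrium exist?}

The usual fixed-point arguments do not say. The set of profiles of distinct policies is neither compact nor convex, and memberships jump when two policies cross. If types are one-dimensional, one can get around this by lining the institutions up from left to right. If there are only two institutions, one can work with the hyperplane that divides their members. \citet{caplinNalebuff1997} take the second route and make a striking discovery: their existence theorem holds in odd dimensions, and it can fail in even ones. Neither device is available when there are three or more institutions and two or more dimensions. To my knowledge, existence in that case has remained open, apart from special rules and models in which something exogenous differentiates the institutions. This paper treats that case.

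\paragraph{The formal exercise.} Types are distributed over a convex body in \(\R^d\), and the payoff from joining an institution is affine in one's type. This class includes Euclidean preferences. A \textit{constitution} specifies how the payoffs depend on the partition of the population. It may treat the institutions differently, it may include taxes, congestion, and peer effects, and it need not maximize anything.

I impose two conditions besides continuity. The constitution must be \textit{responsive}: for any two institutions, some member of the first values it, relative to the second, more than some member of the second does. And nearly empty institutions must be unsettling in a consistent way. Either their presence always makes a member of a larger institution want to move (\textit{entry}), or one of their own members always wants to leave for a larger institution (\textit{exit}).

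Theorem~\ref{thm:main} shows that, for every population and every number of institutions, these conditions guarantee a sorting equilibrium if and only if \(d\) is odd. The same is true when institutions have fixed capacities and prices clear the market, and in that case responsiveness is the only condition needed.

The proof also locates the trouble in even dimensions. It comes from the freedom of a single pair of institutions to revolve around each other. The third and later institutions add no obstruction of their own. Theorem~\ref{thm:parties} exploits this in the spatial model of parties. If just two parties are confined to disjoint regions of the policy space, then a sorting equilibrium exists in \textbf{every} dimension, including the plane. The other parties, however numerous, may use any continuous rules that select a platform from inside their own memberships.

\paragraph{Approach.} When payoffs are affine in types, memberships form a power diagram. I describe such a diagram by the slopes of the payoff functions and the sizes of the cells, and I begin by holding the sizes fixed. The constitution then maps each profile of distinct slopes to a new one.

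This map has two useful properties. First, its image is contained in a compact set, although its domain is not compact. When slopes collide, the cells keep their sizes and converge, along a subsequence, to a convex partition, to which the constitution still assigns distinct slopes. Second, responsiveness allows each slope to travel in a straight line to its image without meeting another. The map is therefore homotopic to the identity, and the Lefschetz theorem gives a fixed point whenever the space of profiles has nonzero Euler characteristic. That characteristic is \(n!\) in odd dimensions and zero in even ones. To remove the prices, I let the sizes adjust to them, in one direction under entry and in the opposite direction under exit.

\subsection*{Related literature}
The framework, the use of index theory, and the role of parity are due to \citet{caplinNalebuff1997}. They also treat many institutions, by methods that rely on smoothing choices or on keeping policies apart by assumption. \citet{gomberg2004} and \citet{gomberg2004model} give existence conditions for two jurisdictions or parties with policies of arbitrary dimension, and \citet{gomberg2016} add idiosyncratic tastes to the two-party model. My two conditions are counterparts, though not literal restatements, of the conditions on internal support and on small institutions in this literature.

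For many groups and one dimension, see \citet{westhoff1977}, \citet{eppleFilimonRomer1993}, and \citet{gomberg2007}. \citet{savvateev2018} obtain nonempty communities in a multidimensional model by a covering argument on the simplex of sizes. My treatment of sizes is similar in spirit; the new step here is to keep the policies apart. When preferences are Euclidean and each party adopts the mean of its members, as in \citet{baron1993}, an equilibrium is a centroidal Voronoi tessellation and can be found by minimizing a potential \citep{duFaberGunzburger1999}. General rules have no potential.

Parametrizing power diagrams with given cell masses by configurations of distinct points is a technique from the study of convex equipartitions \citep{karasevHubardAronov2014,blagojevicZiegler2014}. Those papers use the symmetry among cells of equal mass. I use no symmetry.

\section{Setup \& main result}\label{sec:setup}

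The set of types is a convex body \(X\subset\R^d\), that is, a compact convex set with nonempty interior. The population is a probability measure \(\mu\) on \(X\) with a positive density. There are \(n\geq2\) institutions.

A \textit{convex partition} is a list \(K=(K_1,\ldots,K_n)\) of convex bodies that cover \(X\) and have disjoint interiors. The types in \(K_i\) are the \textit{members} of institution \(i\). Let \(\K\) be the set of convex partitions, with the Hausdorff metric on each cell. The size and the mean type of institution \(i\) are
\[z_i(K)\coloneqq\mu(K_i)>0 \qquad\text{and}\qquad m_i(K)\coloneqq\frac{1}{z_i(K)}\int_{K_i}\theta\,\mu(\mathrm d\theta)\in\inte K_i.\]
Both are continuous in \(K\). Write \(\Delta^\circ\) for the set of vectors in \((0,1)^n\) whose coordinates sum to one.

\begin{definition}
A \textit{constitution} is a continuous map \((a,b)\colon\K\to(\R^d)^n\times\R^n\). At the partition \(K\), type \(\theta\) obtains from institution \(i\) the payoff
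\[u_i(\theta;K)\coloneqq\ip{a_i(K)}{\theta}+b_i(K),\]
plus any term that does not depend on \(i\). I call \(a_i(K)\) the \textit{slope} of institution \(i\).
\end{definition}

For example, let institution \(i\) adopt the policy \(x_i(K)\in\R^d\) and levy the tax \(t_i(K)\), and let type \(\theta\) obtain \(-\frac12\lVert\theta-x_i\rVert^2-t_i\). Then \(a_i=x_i\) and \(b_i=-\frac12\lVert x_i\rVert^2-t_i\).

\begin{definition}
A partition \(K\in\K\) is a \textit{sorting equilibrium} if \(u_i(\theta;K)>u_j(\theta;K)\) for all \(i\neq j\) and all \(\theta\in\inte K_i\).
\end{definition}

Thus, every institution has positive size, and almost everybody strictly prefers her own institution to all the others.\footnote{Any partition with these two properties is convex up to a null set, because payoffs are affine in types. It is therefore irrelevant what a constitution prescribes at nonconvex partitions.} I also consider equilibria with prices, such as land rents.

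\begin{definition}
A price vector \(p\in\R^n\) \textit{supports} \(K\in\K\) if \(u_i(\theta;K)-p_i>u_j(\theta;K)-p_j\) for all \(i\neq j\) and all \(\theta\in\inte K_i\).
\end{definition}

A partition is a sorting equilibrium exactly when equal prices support it. Here are the two conditions on constitutions.

\begin{definition}\label{def:responsive}
A constitution is \textit{responsive} if, for every \(K\in\K\) and all \(i\neq j\), there are \(\theta\in K_i\) and \(\theta'\in K_j\) with
\[\ip{a_i(K)-a_j(K)}{\theta-\theta'}>0.\]
\end{definition}

The inequality says that \(u_i-u_j\) is larger at \(\theta\) than at \(\theta'\). It holds if each of the two institutions has even one member who strictly prefers it to the other. In the Euclidean example it holds, whatever the taxes, if \(x_i(K)\in\inte K_i\) for all \(i\): take \(\theta=x_i\) and \(\theta'=x_j\).

\begin{definition}\label{def:small}
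Given \(\varepsilon\in(0,1/n)\), call \(K\) \textit{marginal} if \(\min_iz_i(K)=\varepsilon\). At a marginal partition, call an institution \textit{small} if its size is \(\varepsilon\) and \textit{large} otherwise.
\begin{enumerate}[noitemsep,nosep]
\item A constitution has \textit{entry} if, for some \(\varepsilon\), at every marginal partition some member of a large institution strictly prefers another institution to her own.
\item A constitution has \textit{exit} if, for some \(\varepsilon\), at every marginal partition some member of a small institution strictly prefers a large institution to her own.
\end{enumerate}
\end{definition}

Entry holds when a nearly empty institution always attracts someone from a larger one, as it does under strong congestion. Exit holds when members share a fixed cost. Some condition of this kind is needed: responsiveness places no restriction on \(b\), so it allows one institution to be worse than another for everybody at every partition.

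\begin{theorem}\label{thm:main}
For any \(X\), \(\mu\), and \(n\geq2\), these three statements are equivalent.
\begin{enumerate}[noitemsep,nosep]
\item\label{it:odd} The dimension \(d\) is odd.
\item\label{it:free} Every responsive constitution with entry or with exit has a sorting equilibrium.
\item\label{it:priced} For every responsive constitution and every \(z\in\Delta^\circ\), some partition with sizes \(z\) is supported by prices.
\end{enumerate}
\end{theorem}

\section{An auxiliary problem}\label{sec:aux}

In this section, I restrict the sizes of the institutions and let prices enforce the restriction. The first task is to describe partitions by slopes and sizes. Let \(F\) be the set of \(x=(x_1,\ldots,x_n)\in(\R^d)^n\) with distinct coordinates. For \(x\in F\) and \(w\in\R^n\), the \textit{power diagram} \(D(x,w)\) has the cells
\[D_i(x,w)\coloneqq\left\{\theta\in X\colon\ip{x_i}{\theta}+w_i\geq\ip{x_j}{\theta}+w_j\text{ for all }j\right\}.\]
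It belongs to \(\K\) whenever all its cells have positive mass. Because the slopes are distinct, the inequalities for \(j\neq i\) are strict on the interior of \(D_i(x,w)\). Adding two of the inequalities gives
\begin{equation}\label{eq:monotone}
\ip{x_i-x_j}{\theta-\theta'}\geq0\qquad\text{for all }\theta\in D_i(x,w),\ \theta'\in D_j(x,w).
\end{equation}

\begin{lemma}\label{lem:diagrams}
For every \((x,z)\in F\times\Delta^\circ\), there is a unique \(w(x,z)\in\R^n\) whose coordinates sum to zero and for which
\[K(x,z)\coloneqq D(x,w(x,z))\]
has sizes \(z\). Both \(w(x,z)\) and \(K(x,z)\) are continuous in \((x,z)\). Moreover, \(D\) is continuous at every \((x,w)\) with \(D(x,w)\in\K\).
\end{lemma}

The partition \(K(x,z)\) has no continuous extension to profiles with repeated slopes. The next lemma makes one unnecessary. However close the old slopes are, the new ones are uniformly far apart.

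\begin{lemma}\label{lem:compact}
For \(\varepsilon>0\), the set \(\K_\varepsilon\coloneqq\{K\in\K\colon\min_iz_i(K)\geq\varepsilon\}\) is compact. If the constitution is responsive, \(a(\K_\varepsilon)\) is a compact subset of \(F\).
\end{lemma}

Next comes the topological ingredient. I state it with \(r\) of the \(n\) points held fixed. This section uses only \(r=0\), and Section~\ref{sec:parties} uses the general case.

\begin{lemma}\label{lem:fixed}
Let \(0\leq r<n\), let \(B\subset\R^d\) be a convex body, and let \(c_1,\ldots,c_r\) be distinct points of \(\inte B\). Set
\[U\coloneqq\left\{(x_{r+1},\ldots,x_n)\in B^{n-r}\colon c_1,\ldots,c_r,x_{r+1},\ldots,x_n\text{ are distinct}\right\}.\]
Let \(Z\) be a nonempty compact convex subset of a Euclidean space, and let \(\Phi\colon U\times Z\to U\times Z\) be continuous and homotopic to the identity. Suppose that \(d\) is odd or that \(r\geq2\). Then, for every \(\delta>0\), there are \(x,x'\in U\) and \(z\in Z\) with
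\[\Phi(x,z)=(x',z)\qquad\text{and}\qquad\lVert x-x'\rVert\leq\delta.\]
\end{lemma}

These three lemmas solve the auxiliary problem. When \(Z\) below is a single point, the proposition gives an equilibrium with fixed capacities. For a larger \(Z\), it also selects sizes that maximize or minimize the value of membership at the equilibrium prices.

\begin{proposition}\label{prop:aux}
Suppose \(d\) is odd and the constitution is responsive. Let \(Z\subset\Delta^\circ\) be nonempty, compact, and convex, and let \(\sigma\in\{1,-1\}\). There are a partition \(K\in\K\) and a price vector \(p\) supporting it such that \(z(K)\in Z\) and
\begin{equation}\label{eq:sizes}
\sigma\ip{p}{z'-z(K)}\leq0\qquad\text{for every }z'\in Z.
\end{equation}
\end{proposition}

\begin{proof}
Choose \(\varepsilon>0\) so that every coordinate of every point of \(Z\) is at least \(\varepsilon\). By Lemma~\ref{lem:compact}, there is a closed ball \(B\) with \(a(\K_\varepsilon)\subset B^n\). Set \(U\coloneqq F\cap B^n\), and let \(\pi\) be the nearest-point projection onto \(Z\). For \((x,z)\in U\times Z\), define
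\[p(x,z)\coloneqq b(K(x,z))-w(x,z)\]
and
\[\Phi(x,z)\coloneqq\Bigl(a(K(x,z)),\ \pi\bigl(z+\sigma p(x,z)\bigr)\Bigr).\]
By Lemmas~\ref{lem:diagrams} and \ref{lem:compact}, \(\Phi\) is continuous and takes values in the compact subset \(a(\K_\varepsilon)\times Z\) of \(U\times Z\).

I claim that the segment from \((x,z)\) to \(\Phi(x,z)\) stays in \(U\times Z\). Since \(B\) and \(Z\) are convex, it suffices to check that the slopes stay distinct. Write \(K=K(x,z)\) and \(a=a(K)\), fix \(i\neq j\), and take \(\theta\in K_i\) and \(\theta'\in K_j\) as in Definition~\ref{def:responsive}. By \eqref{eq:monotone},
\[\ip{(1-t)(x_i-x_j)+t(a_i-a_j)}{\theta-\theta'}>0\qquad\text{for every }t\in(0,1].\]
This proves the claim, so \(\Phi\) is homotopic to the identity.

Lemma~\ref{lem:fixed} now supplies a sequence \((x^k,z^k)\) with \(\Phi(x^k,z^k)-(x^k,z^k)\to0\). The images lie in a compact subset of \(U\times Z\), so a subsequence converges to some \((x,z)\in U\times Z\). By continuity, \((x,z)\) is a fixed point.

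Set \(K\coloneqq K(x,z)\) and \(p\coloneqq p(x,z)\). The first coordinate of the fixed-point equation says that \(x=a(K)\). Hence \(K=D(a(K),b(K)-p)\), and \(p\) supports \(K\). The second says that \(z=\pi(z+\sigma p)\), which is equivalent to \eqref{eq:sizes}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Apply Proposition~\ref{prop:aux} with a floor on sizes. One choice of \(\sigma\) gives an equilibrium in which institutions at the floor may be subsidized. The other gives one in which they may charge a fee. Entry rules out a binding floor in the first case, and exit rules it out in the second.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose \(d\) is odd. Statement~\ref{it:priced} is Proposition~\ref{prop:aux} with \(Z=\{z\}\).

For statement~\ref{it:free}, take \(\varepsilon\) from Definition~\ref{def:small} and let \(Z\coloneqq\{z\in\Delta^\circ\colon z_i\geq\varepsilon\text{ for all }i\}\). Let \(\sigma=1\) if the constitution has entry and \(\sigma=-1\) otherwise, and take \(K\) and \(p\) from Proposition~\ref{prop:aux}. If \(z_i(K)>\varepsilon\), moving a little mass from \(i\) to any \(j\) keeps the size vector in \(Z\), so \eqref{eq:sizes} gives \(\sigma p_j\leq\sigma p_i\). There is at least one such \(i\), because \(\varepsilon<1/n\). After subtracting a constant from all prices, I may therefore assume that
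\[p_i=0\ \text{ whenever }z_i(K)>\varepsilon,\qquad\text{and}\qquad\sigma p_j\leq0\ \text{ for all }j.\]

Suppose \(K\) is marginal. If \(\sigma=1\), then for every member \(\theta\) of a large institution \(i\), and for every \(j\),
\[u_i(\theta;K)=u_i(\theta;K)-p_i\geq u_j(\theta;K)-p_j\geq u_j(\theta;K).\]
This contradicts entry. If \(\sigma=-1\), then for every member \(\theta\) of a small institution \(i\), and for every large \(j\),
\[u_i(\theta;K)\geq u_i(\theta;K)-p_i\geq u_j(\theta;K)-p_j=u_j(\theta;K).\]
This contradicts exit. So every size exceeds \(\varepsilon\), all prices are zero, and \(K\) is a sorting equilibrium.

Now suppose \(d\) is even. Let \(J\) be a skew-symmetric matrix with \(J^2=-I\), and consider the constitution
\[a_i(K)\coloneqq Jm_i(K),\qquad b_i(K)\coloneqq-1/z_i(K).\]
For \(i\neq j\), the means are distinct, so \(a_i\neq a_j\), while skew-symmetry gives
\begin{equation}\label{eq:orthogonal}
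\ip{a_i-a_j}{m_i-m_j}=0.
\end{equation}
The constitution is responsive: take \(\theta'=m_j\) and \(\theta=m_i+t(a_i-a_j)\) with \(t>0\) small. It has exit for small \(\varepsilon\), because the slopes are bounded, a small institution has \(b_i=-1/\varepsilon\), and the largest institution has \(b_j\geq-n\). But if prices supported some \(K\), then adding the strict inequalities for the types \(m_i\) and \(m_j\) would give \(\ip{a_i-a_j}{m_i-m_j}>0\), contrary to \eqref{eq:orthogonal}. Statements~\ref{it:free} and \ref{it:priced} both fail.
\end{proof}

One application is a multidimensional version of the model of \citet{alesinaSpolaore1997}, in which the residents of a jurisdiction share the cost of its government.

\begin{corollary}
Let \(d\) be odd. Suppose jurisdiction \(i\) has a fixed cost \(f_i>0\) and adopts a policy \(x_i(K)\in\inte K_i\) that is continuous in \(K\). Let type \(\theta\) obtain \(-\frac12\lVert\theta-x_i(K)\rVert^2-f_i/z_i(K)\) there. Then a sorting equilibrium exists for every number of jurisdictions.
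\end{corollary}

\begin{proof}
Interior policies make the constitution responsive. Distances are bounded, a small jurisdiction \(i\) levies \(f_i/\varepsilon\), and the largest levies at most \(n\max_jf_j\). Hence there is exit for small \(\varepsilon\).
\end{proof}

\subsection{Understanding the parity}

The dimension enters the existence proof through one number, the Euler characteristic of the set \(U\) in Lemma~\ref{lem:fixed}. To compute it, place the points one at a time. A point that must avoid \(j\) earlier points ranges over a space with \(j\) holes, whose Euler characteristic is \(1+j\) if \(d\) is odd and \(1-j\) if \(d\) is even. These numbers multiply:
\begin{equation}\label{eq:euler}
\chi(U)=\prod_{j=r}^{n-1}\left(1+(-1)^{d-1}j\right).
\end{equation}

For \(d=1\) and \(r=0\), the product is \(n!\), the number of ways to order the institutions on a line. In higher odd dimensions there is no such ordering, but the count is unchanged.

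In even dimensions, only the factor with \(j=1\) vanishes. It records the direction from the first institution to the second. Directions form a sphere of dimension \(d-1\), and when \(d\) is even that sphere can be rotated slightly so that no direction stays in place. If two institutions are prevented from revolving around each other, this factor drops out and the product is nonzero again.

\section{Parties in any dimension}\label{sec:parties}

Consider the spatial model in which each of \(n\) parties adopts a platform in \(X\) and each type joins the party whose platform is nearest. Let \(0\leq r<n\). There are two kinds of parties.

Parties \(1,\ldots,r\) are \textit{chartered}. The charter of party \(j\) confines its platform to a nonempty compact convex set \(C_j\subset\inte X\), and these sets are pairwise disjoint. Its platform is \(Q_j(K)\), where \(Q_j\colon\K\to C_j\) is any continuous map. Think of a labor party and a conservative party whose platforms respond to their members but can never coincide. A fixed platform is the case in which \(C_j\) is a point.

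Parties \(r+1,\ldots,n\) are \textit{open}. The platform of open party \(i\) is \(P_i(K_i)\), where \(P_i\) is a continuous map that assigns to each convex body \(A\subset X\) a point of \(\inte A\). It could be the mean of the members, a mean that overweights that party's donors, or the geometric median. An open party can end up anywhere, including inside a chartered party's region.

\begin{theorem}\label{thm:parties}
Fix \(n\geq2\) and \(0\leq r<n\).
\begin{enumerate}[noitemsep,nosep]
\item\label{it:exists} If \(d\) is odd or \(r\geq2\), a sorting equilibrium exists for every population, all charters, and all rules.
\item\label{it:fails} If \(d\) is even and \(r\leq1\), there may be none, even if the population is uniform on a ball and the open parties share a rule arbitrarily close to the mean.
\end{enumerate}
\end{theorem}

No entry or exit condition is assumed. Its place is taken by the next lemma, which shows that approximate equilibria cannot degenerate. For a profile \(x\in F\cap X^n\) of distinct platforms, let \(V(x)\) be the Voronoi partition, that is, \(D(x,w)\) with \(w_i=-\frac12\lVert x_i\rVert^2\). The cell \(V_i(x)\) contains all types near \(x_i\). Hence \(V(x)\in\K\), and \(V\) is continuous by Lemma~\ref{lem:diagrams}.

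\begin{lemma}\label{lem:no-collision}
Let \(x^k\in F\cap X^n\) converge to \(x\in X^n\). Suppose that \(x^k_j\in C_j\) for every chartered \(j\), and that \(x^k_i-P_i(V_i(x^k))\to0\) for every open \(i\). Then the coordinates of \(x\) are distinct.
\end{lemma}

The reason is that a cluster of nearly identical platforms wins all the types around it, so some party in the cluster has a sizable membership. That party has its platform near the edge of its membership. If it is open, its members pull the platform inward and break up the cluster. The appendix deals with the remaining case.

\begin{proof}[Proof of Theorem~\ref{thm:parties}]
For part~\ref{it:exists}, let \(Z\coloneqq C_1\times\cdots\times C_r\), a single point if \(r=0\), and fix \(c^0\in Z\). I first choose coordinates in which the chartered platforms stand still. Take smooth functions \(\varphi_j\) that equal one on \(C_j\) and have pairwise disjoint compact supports in \(\inte X\). For \(c\in Z\), let \(T_c\) be the time-one flow of the vector field
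\[\theta\mapsto\sum_{j=1}^r\varphi_j(\theta)(c_j-c_j^0).\]
Then \(T_c\) is a homeomorphism of \(X\), and \(T_c(\theta)\) and \(T_c^{-1}(\theta)\) are continuous in \((c,\theta)\). The segment from \(c_j^0\) to \(c_j\) lies in \(C_j\), so \(T_c(c_j^0)=c_j\).

Let \(U\) be the set in Lemma~\ref{lem:fixed} for \(B=X\) and the points \(c_1^0,\ldots,c_r^0\). A pair \((\xi,c)\in U\times Z\) determines the distinct platforms
\[x\coloneqq\bigl(c_1,\ldots,c_r,T_c(\xi_{r+1}),\ldots,T_c(\xi_n)\bigr).\]
For \(t\in[0,1]\) and open \(i\), set \(x_i^t\coloneqq(1-t)x_i+tP_i(V_i(x))\). If \(t>0\), then \(x_i^t\) lies in the interior of \(V_i(x)\), and hence in no other cell. The points \(x_i^t\) are therefore distinct from one another and from \(c_1,\ldots,c_r\). Writing \(Q=(Q_1,\ldots,Q_r)\), it follows that
\[\Phi_t(\xi,c)\coloneqq\Bigl(\bigl(T_c^{-1}(x_i^t)\bigr)_{i>r},\ (1-t)c+tQ(V(x))\Bigr)\]
is a homotopy of maps from \(U\times Z\) to itself. It starts at the identity.

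Apply Lemma~\ref{lem:fixed} to \(\Phi_1\) with \(\delta=1/k\), and let \(x^k\) be the resulting platforms. Since \((c,\theta)\mapsto T_c(\theta)\) is uniformly continuous,
\[x_j^k=Q_j(V(x^k))\ \text{ for }j\leq r,\qquad x_i^k-P_i(V_i(x^k))\to0\ \text{ for }i>r.\]
Pass to a subsequence converging to some \(x\in X^n\). Lemma~\ref{lem:no-collision} gives \(x\in F\). By continuity, \(x_j=Q_j(V(x))\) for \(j\leq r\) and \(x_i=P_i(V_i(x))\) for \(i>r\). Thus, \(V(x)\) is a sorting equilibrium.

For part~\ref{it:fails}, let \(\mu\) be uniform on the unit ball, and let \(J\) be skew-symmetric with \(J^2=-I\). If \(r=1\), set \(C_1\coloneqq\{0\}\). Fix \(\eta\in(0,1)\), write \(m(A)\) for the mean of \(A\), and give every open party the rule
\[P(A)\coloneqq m(A)+\tau(A)Jm(A),\qquad\text{where }\tau(A)\coloneqq\eta\operatorname{dist}(m(A),\partial A)>0.\]
This rule is continuous, selects an interior point, and is within \(\eta\) of the mean.

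Suppose \(K\) is a sorting equilibrium with platforms \(x\). The platforms are distinct and \(K=V(x)\). Since \(\mu\) is invariant under the rotations \(e^{tJ}\), the integral
\[\int_X\max_i\left\{\ip{e^{tJ}x_i}{\theta}-\tfrac12\lVert x_i\rVert^2\right\}\mu(\mathrm d\theta)\]
does not depend on \(t\). The integrand is uniformly Lipschitz in \(t\), and at \(t=0\) the maximizer is unique for almost every \(\theta\). Differentiating there gives
\[0=\sum_{i=1}^nz_i\ip{Jx_i}{m_i}=-\sum_{i>r}z_i\,\tau(K_i)\lVert m_i\rVert^2.\]
Every open party therefore has mean zero and platform zero. So all \(n\) platforms are zero, which is a contradiction.
\end{proof}

\appendix

\section{Omitted Proofs}

I use the following standard facts about nonempty compact convex subsets of \(X\) \citep[Chapter~1]{schneider2014}.
\begin{enumerate}[label=(C\arabic*),noitemsep]
\item\label{c:select} Every sequence of such sets has a subsequence that converges to another in the Hausdorff metric.
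\item\label{c:interior} If \(A^k\to A\), every compact subset of \(\inte A\) lies in \(\inte A^k\) for all large \(k\). Consequently, the indicator functions converge outside the null set \(\partial A\), and \(\mu(A^k)\to\mu(A)\).
\item\label{c:closure} Such a set has positive mass if and only if it has nonempty interior, and it is then the closure of its interior.
\end{enumerate}
By \ref{c:closure}, the interior of a cell of a convex partition meets no other cell. Also, a convex body properly contained in another convex body in \(X\) has strictly smaller mass.

\subsection{Proof of Lemma~\ref{lem:diagrams}}
\begin{proof}
Existence is known. For a compactly supported probability measure that gives no mass to hyperplanes, any distinct slopes, and any positive masses summing to one, there are intercepts whose power diagram has those masses. One obtains them by minimizing
\[w\mapsto\int\max_i\{\ip{x_i}{\theta}+w_i\}\,\mu(\mathrm d\theta)-\ip{z}{w}.\]
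See \citet{aurenhammer1998} and, for a proof in this generality, \citet[Claim~A.1]{whitmeyer2026}.

For uniqueness, suppose that \(w\) and \(w'\) both give the sizes \(z\) and that \(w'-w\) is not a constant vector. Let \(S\) be the set of indices at which \(w'-w\) is largest, and define
\[h(\theta)\coloneqq\max_{i\in S}\{\ip{x_i}{\theta}+w_i\}-\max_{j\notin S}\{\ip{x_j}{\theta}+w_j\}.\]
Define \(h'\) in the same way from \(w'\). Then \(h'\geq h+\gamma\) for some \(\gamma>0\), and the sets \(\{h\geq0\}\) and \(\{h'\geq0\}\) both have mass \(\sum_{i\in S}z_i\). The continuous function \(h\) takes both signs on the convex body \(X\). So \(\{-\gamma<h<0\}\) is a nonempty relatively open subset of \(X\) and has positive mass. This gives \(\mu(h'\geq0)>\mu(h\geq0)\), a contradiction.

For continuity, note first that the masses \(\mu(D_i(x,w))\) are continuous on \(F\times\R^n\), by dominated convergence, because ties lie in finitely many hyperplanes. If all cells are nonempty, then \(\lvert w_i-w_j\rvert\leq\lVert x_i-x_j\rVert\max_{\theta\in X}\lVert\theta\rVert\). Thus, if \((x^k,z^k)\to(x,z)\) in \(F\times\Delta^\circ\), the vectors \(w(x^k,z^k)\) are bounded. Each of their limit points gives the sizes \(z\) at the slopes \(x\), and so equals \(w(x,z)\).

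Finally, let \((x^k,w^k)\to(x,w)\) with \(D(x,w)\in\K\). Any Hausdorff limit point of the sets \(D_i(x^k,w^k)\) is a convex subset of \(D_i(x,w)\) with the same mass, by \ref{c:interior}, and so equals \(D_i(x,w)\). By \ref{c:select}, \(D\) is continuous at \((x,w)\). The continuity of \(K(x,z)\) follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compact}}
\begin{proof}
By \ref{c:select}, any sequence in \(\K_\varepsilon\) has a subsequence \(K^k\) along which each cell converges to a compact convex set \(K_i\). Every type belongs to some fixed cell infinitely often, so the limits cover \(X\). By \ref{c:interior}, each limit has mass at least \(\varepsilon\) and hence is a convex body. A point in \(\inte K_i\cap\inte K_j\) would, again by \ref{c:interior}, lie in \(\inte K_i^k\cap\inte K_j^k\) for large \(k\). So the interiors are disjoint, and \(K\in\K_\varepsilon\).

The set \(a(\K_\varepsilon)\) is compact because \(a\) is continuous. It lies in \(F\) because responsiveness implies \(a_i(K)\neq a_j(K)\) for \(i\neq j\).
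\end{proof}

\subsection{Proof of Lemma~\ref{lem:fixed}}
\begin{proof}
I replace \(U\) by a compact polyhedron, compute its Euler characteristic, and apply the Lefschetz theorem.

\begin{claim}\label{clm:retract}
There are a subset \(N\subset U\), homeomorphic to a finite simplicial complex, and a deformation retraction \(R\colon U\to N\) with \(\lVert R(x)-x\rVert\leq\delta\) for all \(x\in U\).
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:retract}]
Identify \(B\) with a cube by a homeomorphism. Then \(\Gamma\coloneqq B^{n-r}\setminus U\) is a finite union of polytopes, each defined by an equation \(x_i=x_j\) or \(x_i=c_j\). Triangulate \(B^{n-r}\) so that \(\Gamma\) is a subcomplex. After one barycentric subdivision, every simplex whose vertices all lie in \(\Gamma\) is contained in \(\Gamma\). Further barycentric subdivisions preserve this property. Since the homeomorphism is uniformly continuous, they eventually give every simplex diameter at most \(\delta\) in the original metric.

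Let \(N\) be the union of the simplices with no vertex in \(\Gamma\). A point belongs to \(U\) if and only if it has a positive barycentric coordinate at some vertex outside \(\Gamma\). For \(x\in U\) and \(t\in[0,1]\), multiply the coordinates of \(x\) at vertices in \(\Gamma\) by \(1-t\), and rescale all coordinates to sum to one. This is a homotopy within \(U\) that fixes \(N\), starts at the identity, and ends at a map \(R\) into \(N\). The points \(x\) and \(R(x)\) lie in a common simplex.
\end{proof}

\begin{claim}\label{clm:euler}
The Euler characteristic of \(U\) is given by \eqref{eq:euler}.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:euler}]
If \(d=1\), the components of \(U\) are convex. They correspond to the \((r+1)(r+2)\cdots n\) ways of inserting \(n-r\) labeled points among \(r\) fixed ones, in agreement with \eqref{eq:euler}.

Let \(d\geq2\). Pushing a thin collar of \(\partial B\) inward, through injective maps that fix the \(c_j\), shows that \(U\) is homotopy equivalent to \(U\cap(\inte B)^{n-r}\). This is homeomorphic to the space of \(n-r\) distinct labeled points in \(\R^d\) with \(r\) points removed. On such a space, forgetting the last point is a fiber bundle \citep{fadellNeuwirth1962}. Forgetting the points one after another gives a tower of bundles whose fibers are \(\R^d\) with \(j\) points removed, for \(j=n-1,\ldots,r\). Such a fiber is homotopy equivalent to a wedge of \(j\) spheres of dimension \(d-1\) and has Euler characteristic \(1+(-1)^{d-1}j\). The Euler characteristic is multiplicative in a bundle whose base and fiber have the homotopy types of finite complexes, which gives \eqref{eq:euler}.
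\end{proof}

If \(d\) is odd, every factor in \eqref{eq:euler} is positive. If \(d\) is even and \(r\geq2\), every factor is negative. In both cases, \(\chi(N\times Z)=\chi(N)=\chi(U)\neq0\).

Let \(\Psi\) be the restriction of \((R\times\mathrm{id})\circ\Phi\) to \(N\times Z\). This is a continuous self-map of a space homeomorphic to a finite simplicial complex. Composing \(R\times\mathrm{id}\) with the homotopy from the identity to \(\Phi\) shows that \(\Psi\) is homotopic to the identity of \(N\times Z\). Its Lefschetz number is therefore \(\chi(N\times Z)\). A self-map of a finite simplicial complex with nonzero Lefschetz number has a fixed point \citep[Theorem~2C.3]{hatcher2002}. At a fixed point \((x,z)\) of \(\Psi\), we have \(\Phi(x,z)=(x',z)\) with \(R(x')=x\), and hence \(\lVert x-x'\rVert\leq\delta\).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:no-collision}}
\begin{proof}
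By \ref{c:select}, pass to a subsequence along which each \(V_i(x^k)\) converges to a compact convex set \(A_i\), possibly null. Suppose that, for some \(s\in X\), the set \(S\coloneqq\{i\colon x_i=s\}\) has at least two elements.

First,
\begin{equation}\label{eq:not-interior}
s\notin\inte A_i\qquad\text{for every }i\in S.
\end{equation}
Otherwise, by \ref{c:interior}, a fixed ball around \(s\) would lie in \(\inte V_i(x^k)\) for all large \(k\). That ball would eventually contain \(x_j^k\) for some \(j\in S\setminus\{i\}\). This is impossible, because \(x_j^k\in V_j(x^k)\).

Second, \(A_i\) is null for every open party \(i\in S\). Otherwise, \(A_i\) would be a convex body, and the continuity of \(P_i\) would give
\[s=\lim_kP_i(V_i(x^k))=P_i(A_i)\in\inte A_i,\]
contrary to \eqref{eq:not-interior}.

The platforms of the parties outside \(S\) converge to points other than \(s\). So there is an open ball \(G\) around \(s\) such that, for all large \(k\), every type in \(G\cap X\) has its nearest platform in \(S\). Taking limits,
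\[G\cap X\subset\bigcup_{i\in S}A_i.\]
Since \(G\cap X\) has positive mass, \(S\) must contain a chartered party \(j\). Then \(s\in C_j\). The charters are disjoint, so \(j\) is the only chartered party in \(S\). Since \(C_j\subset\inte X\), I may shrink \(G\) so that \(G\subset X\). All the other sets \(A_i\) with \(i\in S\) are null, so the closed set \(A_j\) contains almost all of \(G\), and hence all of it. Thus \(s\in\inte A_j\), which contradicts \eqref{eq:not-interior}.
\end{proof}

\end{document}
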